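# Integral TQFT bases in genus one and two by Newton interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer, Masbaum and van Wamelen found bases of the integral $SO(3)$-TQFT lattices in genus one and two and proved that their Hermitian forms are unimodular. We give a short proof, for the same bases and every odd prime. A crossing-change induction shows that the form is integral. The form is then written as a weighted sum of values of polynomials on a finite set, and Newton interpolation gives its determinant. We do not assume the integrality of quantum invariants, and we use no graph bases, recoupling coefficients or binomial identities.

## 1. The theorem

Let $p$ be an odd prime, and put
$$d=\frac{p-1}{2},\qquad A=e^{\pi\sqrt{-1}/p},\qquad q=A^2,\qquad h=1+A,\qquad \mathcal D=\frac{\sqrt{-p}}{q-q^{-1}}.$$
Let $\mathcal O=\mathbb Z[A]$ if $p\equiv3\pmod 4$ and $\mathcal O=\mathbb Z[A,\sqrt{-1}]$ if $p\equiv1\pmod4$. Put $R=\mathcal O[1/p]$.

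Let $P_g$ be a disc with $g$ holes, $H_g=P_g\times I$, and $\Sigma_g=\partial H_g$. The $SO(3)$-TQFT of [BHMV2] assigns to $\Sigma_g$ a free $R$-module $V_g$ of finite rank. A compact oriented 3-manifold $M$ bounded by $\Sigma_g$, possibly containing a colored banded graph, defines a vector $[M]\in V_g$. As usual, $M$ carries an integer weight to resolve the framing anomaly. The formula
$$([M],[M'])=\mathcal D\,Z_p(M\cup-M'),$$
where $Z_p$ is the invariant of closed manifolds, defines a nondegenerate Hermitian form on $V_g$. Gilmer's lattice $\mathcal S_g\subset V_g$ is the $\mathcal O$-span of the $[M]$ with $M$ connected [G]. By construction, the extended mapping class group preserves $\mathcal S_g$ and the form.

All links are banded. The Kauffman bracket skein module of the solid torus is $R[z]$, where $z^n$ denotes $n$ parallel cores. To *color* a link component by a polynomial is to insert that polynomial along it. Let $t$ be the full twist of the solid torus, and define
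$$e_0=1,\quad e_1=z,\quad e_{i+1}=ze_i-e_{i-1},\qquad \Delta_i=(-1)^i\frac{q^{i+1}-q^{-i-1}}{q-q^{-1}},$$
$$\omega=\mathcal D^{-1}\sum_{i=0}^{d-1}\Delta_ie_i,\qquad v=\frac{z+2}{h}.$$
In $P_2$, let $X,Y,Z$ be the curves around the first hole, the second hole and both holes, each colored $v$. A monomial in them denotes a disjoint union of parallel copies.

**Theorem** ([GMW, Theorems 6.1, 7.1, 8.1]).

1. *Both $\{1,v,\dots,v^{d-1}\}$ and $\{\omega,t\omega,\dots,t^{d-1}\omega\}$ are $\mathcal O$-bases of $\mathcal S_1$.*
2. *The set $\mathcal B=\{X^\alpha Y^\beta Z^\gamma:\ 0\le\gamma\le d-1,\ 0\le\alpha,\beta\le d-1-\gamma\}$ is an $\mathcal O$-basis of $\mathcal S_2$.*
3. *The form is $\mathcal O$-valued and unimodular on $\mathcal S_1$ and on $\mathcal S_2$.*

### Previous proofs

The proof in [GMW] uses four substantial ingredients:

- the integrality theorem for closed 3-manifolds of Murakami [Mu] and Masbaum–Roberts [MR];
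- the invariance under $t$ of the span of $1,v,\dots,v^n$, proved by binomial and hypergeometric identities;
- the orthogonal graph bases of [BHMV2] and their norms;
- in genus two, a change to "small" colors using fusion and tetrahedron coefficients, followed by Wenzl's recursion.

Gilmer and Masbaum later found bases in every genus [GM1], and sketched a shorter ending to that proof using orthogonal bases [GM2]. These arguments take as input the genus-one theorem and the small-color lemma of [GMW]. I know of no earlier proof of the theorem above that is simpler than the original.

### What is new

The proof below uses none of the four ingredients. It differs from the original in two ways.

First, it reverses the logical order. The last theorem of [GMW] is a divisibility property of the Kauffman bracket, deduced there from the main theorem. We prove it directly (Lemma 1) and start from it. This removes the first two ingredients.

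Second, it treats elements of $V_2$ as polynomial functions on an explicit finite set, on which the form is diagonal. The set $\mathcal B$ consists of the leading monomials of the Newton interpolation polynomials. This removes the other two ingredients, and the rank of $V_2$ need not be known in advance.

Several ideas are borrowed. The product formula for $\omega$, the use of a unit Gram determinant, the count of degrees in §4 and the Vandermonde matrix in §5 come from [GMW]. One-variable Newton polynomials appear in [BHMV1, GM2]. I claim no novelty for Lemma 1 or its crossing-change method: compare Cochran–Melvin [CM] for zero-framed links, Tsuji [T, §5] for a version over $\mathbb Q$ in thickened surfaces, and [GM3, §5]. Everything needed beyond the standard facts in §2 is proved here.

## 2. Standard facts

**Skein theory** ([BHMV1]; [L, Chapters 13–14]). The Kauffman bracket $\langle\ \rangle$ is normalized by $\langle\emptyset\rangle=1$. Put
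$$\lambda_i=-q^{i+1}-q^{-i-1},\qquad \mu_i=(-A)^{(i+1)^2-1}.$$
A zero-framed unknot colored $e_i$ has bracket $\Delta_i$. Encircling a component colored $e_i$ by a zero-framed meridian multiplies it by $\lambda_i$, and $te_i=\mu_ie_i$. The Chebyshev polynomials $e_i$ satisfy
$$e_i(-u-u^{-1})=(-1)^i\frac{u^{i+1}-u^{-i-1}}{u-u^{-1}},\qquad e_ae_b=\sum_{c\in F(a,b)}e_c,$$
where $F(a,b)=\{|a-b|,\,|a-b|+2,\,\dots,\,a+b\}$.

**Arithmetic.** Write $x\sim y$ if $x$ is a unit of $\mathcal O$ times $y$. Since $-A$ is a primitive $p$-th root of unity, the difference of any two distinct $p$-th roots of unity is $\sim h$, and $p\sim h^{p-1}$. Hence
$$\bar h\sim h,\qquad \mathcal D\sim h^{d-1},\qquad \Delta_i\sim1\quad(0\le i\le p-2).$$
The value of $v$ at $z=\lambda_i$ is $v_i=(1-q^{i+1})(1-q^{-i-1})/h\in\mathcal O$. Moreover
$$v_i-v_j=-q^{-i-1}(q^{i-j}-1)(q^{i+j+2}-1)/h\ \sim\ h\qquad\text{if }p\nmid(i-j)(i+j+2).\tag{1}$$
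The condition holds for distinct $i,j\in[0,d-1]$. It also holds for distinct $i,j\in[0,p-3]$ of equal parity, since $i+j+2$ is then even and less than $2p$.

**The TQFT** ([BHMV2, §§1–2]). Gluing along a surface is linear in the vectors being glued. The skein module of $H_g$ maps onto $V_g$. For a link $L$ in $S^3$ with weight zero, $\mathcal DZ_p(S^3,L)=\langle L\rangle$. Changing the weight multiplies a vector by a root of unity in $\mathcal O$. Up to such a factor, surgery on a knot has the same effect as coloring it $\omega$.

Every connected $M$ bounded by $\Sigma_g$ is obtained by surgery on a link in $H_g$. A colored graph is by definition a linear combination of links whose coefficients have only the units $\Delta_i$ in their denominators. Therefore
$$\mathcal S_g\text{ is the }\mathcal O\text{-span of the links in }H_g\text{ with each component colored }z\text{ or }\omega.\tag{2}$$

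The double of $H_g$ is $\partial(P_g\times B^2)$. It is obtained from $S^3=\partial(B^2\times B^2)$ by surgery on the zero-framed unlink $U=U_1\cup\dots\cup U_g$, where $U_m=\{\text{center of hole }m\}\times S^1$. So for skein elements $s,s'$ of $H_g$,
$$(s,s')=\langle\, s\cup\overline{s'}\cup U(\omega)\,\rangle.\tag{3}$$
Here $\overline{s'}$ is the mirror image of $s'$ with conjugated coefficients, and $s,\overline{s'}$ lie in two disjoint layers of $P_g\times S^1$. No root of unity appears, because the double has weight zero and the linking matrix of $U$ vanishes.

## 3. An integral lattice containing $\mathcal S_g$

**Lemma 1.** *Let $A$ be an indeterminate, and let $L\subset S^3$ be a link with $n$ components. The bracket $\Phi(L)$ of $L$ with every component colored $z+2$ is divisible by $(1+A)^n$ in $\mathbb Z[A^{\pm1}]$.*

*Proof.* The case $n=0$ is trivial. At $A=-1$ the bracket is unaffected by changes of crossings and framings, so every knot $K$ has bracket $-2$. Thus $1+A$ divides $\Phi(K)=\langle K\rangle+2$.

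Let $n\ge2$ and use induction. Suppose $L_+$ and $L_-$ differ at one crossing between two *distinct* components. Each smoothing of that crossing merges the two components, giving links $L_0,L_\infty$ with $n-1$ components. We claim that
$$\Phi(L_+)-\Phi(L_-)=(A-A^{-1})\big(\Phi(L_0)-\Phi(L_\infty)\big).$$
Expand each $\Phi$ as a sum over sublinks, with a factor $2$ for every omitted component. On the left, the terms omitting either of the two components cancel. On the right, the terms omitting the merged component cancel. The remaining terms agree by the Kauffman relation.

Since $1+A$ divides $A-A^{-1}$, the right side is divisible by $(1+A)^n$. So such crossing changes preserve $\Phi(L)$ modulo $(1+A)^n$. They turn $L$ into a split union of $n$ knots, for which $\Phi$ is a product of $n$ multiples of $1+A$. ∎

We now return to $A=e^{\pi\sqrt{-1}/p}$.

**Lemma 2.** *We have $\omega\sim\prod_{0<j<d}(v-v_j)$. In particular, $\omega\in\mathcal O[v]$.*

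*Proof.* For $0<j<d$, the value of $\omega$ at $z=\lambda_j$ is a multiple of
$$\sum_{n=1}^{d}(q^n-q^{-n})(q^{n(j+1)}-q^{-n(j+1)})=\sum_{n=-d}^{d}\big(q^{n(j+2)}-q^{nj}\big)=0.$$
So, as a polynomial in $v$, $\omega$ has the distinct roots $v_1,\dots,v_{d-1}$. It has degree $d-1$ and leading coefficient $\mathcal D^{-1}\Delta_{d-1}h^{d-1}\sim1$. ∎

Let $\Lambda_g\subset V_g$ be the $\mathcal O$-span of the $v$-colored links in $H_g$, including the empty link. A component colored $v^n$ is the same as $n$ parallel components colored $v$. Since $z=hv-2$ and $\omega$ lie in $\mathcal O[v]$, (2) gives
$$\mathcal S_g\subset\Lambda_g.$$

**Lemma 3.** *The form is $\mathcal O$-valued on $\Lambda_g$. If $s_1,\dots,s_r\in\Lambda_g$ have unit Gram determinant and $r\ge\operatorname{rank}V_g$, then they are a basis of $\Lambda_g$, and the form is unimodular on $\Lambda_g$.*

*Proof.* We have $\bar v=Av$ and $\omega\in\mathcal O[v]$. So for $s,s'\in\Lambda_g$, the right side of (3) is an $\mathcal O$-linear combination of brackets of $v$-colored links in $S^3$. These lie in $\mathcal O$ by Lemma 1.

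The $s_j$ are linearly independent, so they are a basis of $V_g$ over the fraction field. Write $s\in\Lambda_g$ as $\sum c_js_j$. The numbers $(s,s_k)=\sum_jc_j(s_j,s_k)$ lie in $\mathcal O$, and the Gram matrix is invertible over $\mathcal O$. Hence all $c_j\in\mathcal O$. ∎

Applied to a surgery presentation, Lemmas 1 and 2 also give $\mathcal DZ_p(M)\in\mathcal O$ for every closed connected $M$. This is the integrality theorem assumed in [GMW].

## 4. Bases of $\Lambda_1$ and $\Lambda_2$

### Genus one

Every element of $V_1$ is represented by a polynomial $f\in R[v]$. In (3), expand the color $\omega$ of $U_1$ in the $e_a$. Each copy of $z$ is a meridian of $U_1$, so it contributes the real number $\lambda_a$. Thus
$$(f,f')=\mathcal D^{-1}\sum_{a=0}^{d-1}\Delta_a^2\,f(v_a)\,\overline{f'(v_a)}.$$
The form is nondegenerate on $V_1$ and depends only on $d$ values of $f$, so $\operatorname{rank}V_1\le d$. By (1), the Vandermonde determinant $\det(v_a^{\,j})_{0\le a,j<d}$ is $\sim h^{d(d-1)/2}$. The Gram determinant of $1,v,\dots,v^{d-1}$ is therefore
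$$\sim\mathcal D^{-d}h^{d(d-1)}\sim1.$$
By Lemma 3, these elements are a basis of $\Lambda_1$, and $\Lambda_1$ is unimodular.

### Genus two

Every simple closed curve in $P_2$ is trivial or parallel to a boundary component. Resolving crossings therefore represents every element of $V_2$ by a polynomial $f\in R[X,Y,Z]$.

**The form.** In (3), consider the term in which $U_1,U_2$ are colored $e_a,e_b$. A curve around a single hole is a meridian of $U_1$ or $U_2$, so it can be removed at the cost of a factor $\lambda_a$ or $\lambda_b$. The circles $U_1,U_2$ are parallel copies of one zero-framed unknot, so together they form that unknot colored $e_ae_b=\sum_{c\in F(a,b)}e_c$. A curve around both holes is a meridian of this unknot and contributes $\lambda_c$. The unknot itself then contributes $\Delta_c$. Hence
$$(f,f')=\mathcal D^{-2}\sum_{(a,b,c)\in T}\Delta_a\Delta_b\Delta_c\;f(v_a,v_b,v_c)\,\overline{f'(v_a,v_b,v_c)},\tag{4}$$
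where
$$T=\{(a,b,c):\ 0\le a,b<d,\ c\in F(a,b)\}.$$
As before, $\operatorname{rank}V_2\le|T|$. Since $c\le 2d-2=p-3$, every $\Delta_a\Delta_b\Delta_c$ is a unit.

**Interpolation.** For $(a,b,c)\in T$, define the Newton polynomial
$$N_{abc}=\prod_{a<i<d}(X-v_i)\ \prod_{b<j<d}(Y-v_j)\prod_{k\in F(a,b),\ k>c}(Z-v_k)\ \in\ \mathcal O[X,Y,Z].$$
Its leading monomial is $X^\alpha Y^\beta Z^\gamma$, where
$$\alpha=d-1-a,\qquad\beta=d-1-b,\qquad\gamma=\tfrac12(a+b-c).$$
As $c$ runs over $F(a,b)$, the exponent $\gamma$ runs over $0,\dots,\min(a,b)$. So the leading monomials run exactly once through $\mathcal B$. Every other monomial of $N_{abc}$ divides the leading one, and $\mathcal B$ is closed under taking divisors. Thus the $N_{abc}$ and $\mathcal B$ are related by a unitriangular matrix over $\mathcal O$.

Order $T$ lexicographically, and let $E$ be the square matrix of values $N_{abc}(v_{a'},v_{b'},v_{c'})$. If $(a',b',c')>(a,b,c)$, one factor of $N_{abc}$ vanishes, so $E$ is triangular. On the diagonal, every factor is $\sim h$ by (1). Hence $\det E\sim h^{\sigma}$, where $\sigma$ is the sum of the degrees of the monomials in $\mathcal B$.

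For fixed $\gamma$, the average of $\alpha+\beta$ is $d-1-\gamma$. So the average degree in $\mathcal B$ is $d-1$, and
$$\det E\sim h^{(d-1)|T|}\sim\mathcal D^{|T|}.$$
By (4), the Gram determinant of the $N_{abc}$, and hence that of $\mathcal B$, is
$$\sim\mathcal D^{-2|T|}\,\det E\;\overline{\det E}\ \sim\ 1.$$
By Lemma 3, $\mathcal B$ is a basis of $\Lambda_2$, and $\Lambda_2$ is unimodular.

## 5. End of the proof: $\mathcal S_g=\Lambda_g$

The elements
$$t^j\omega=\mathcal D^{-1}\sum_{i=0}^{d-1}\Delta_i\mu_i^{\,j}e_i\qquad(0\le j<d)$$
are $\omega$-colored knots, so they lie in $\mathcal S_1\subset\Lambda_1$. The squares $1^2,\dots,d^2$ are distinct modulo $p$, so $\mu_0,\dots,\mu_{d-1}$ are distinct $p$-th roots of unity. Hence $\det(\mu_i^{\,j})\sim h^{d(d-1)/2}$. Also, $e_i$ is a polynomial in $v$ of degree $i$ with leading coefficient $h^i$. The matrix expressing the $t^j\omega$ in the basis $1,v,\dots,v^{d-1}$ of $\Lambda_1$ thus has entries in $\mathcal O$ and determinant
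$$\sim\mathcal D^{-d}\,h^{d(d-1)/2}\,h^{d(d-1)/2}\sim1.$$
So the $t^j\omega$ are also a basis of $\Lambda_1$.

In particular, $v$ is an $\mathcal O$-linear combination of the $t^j\omega$ in $V_1$. By linearity of gluing, we may substitute this identity in a tubular neighborhood of each component of a $v$-colored link. The result is an $\mathcal O$-linear combination of $\omega$-colored links, which lies in $\mathcal S_g$ by (2). Hence $\mathcal S_g=\Lambda_g$ for every $g$. Together with §4, this proves all three parts of the theorem. ∎

## Appendix. The two higher-genus complements

The two further results [GMW, Theorems 9.1 and 10.1] also follow quickly. They are not needed above.

Let $p\equiv1\pmod4$ and let $g$ be odd. Put $\iota=\sqrt{-1}$ and $\mathcal O^+=\mathbb Z[A]$, and let $\Lambda^+$ be the $\mathcal O^+$-span of the $v$-colored links in $V_g$. Since $\iota\mathcal D\in\mathbb Q(A)$, formula (3) and Lemma 3 show that the skew-Hermitian form $\psi=\iota\,(\ ,\ )$ is $\mathcal O^+$-valued on $\Lambda^+$.

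An element of $\Lambda^+\cap\iota\Lambda^+$ pairs with $\Lambda^+$ into $\mathcal O^+\cap\iota\mathcal O^+=0$, so it is zero. Hence $\mathcal S_g=\Lambda^+\oplus\iota\Lambda^+$. This module is finitely generated, since it lies in the dual of any free submodule of full rank. So $\Lambda^+$ is a projective $\mathcal O^+$-module of rank $r=\operatorname{rank}V_g$.

**If $r$ is odd, the form on $\mathcal S_g$ is not unimodular.** Conjugation is trivial on $\mathcal O^+/h=\mathbb F_p$, so $\psi$ induces an alternating form on the $r$-dimensional space $\Lambda^+/h\Lambda^+$. As $r$ is odd, some $s\in\Lambda^+\setminus h\Lambda^+$ represents an element of its radical. Then $s/h$ pairs integrally with $\mathcal S_g$ but does not belong to it. ∎

**A basis for $p=5$, $g=3$.** Here $r=15$ by the Verlinde formula [BHMV2, Corollary 1.16]. Join the three holes to the outer boundary by disjoint arcs. For each choice of $n$ of the arcs, take the curve systems that cross each chosen arc once, miss the others, and have no trivial components. They correspond to the crossingless matchings of $2n$ points in the cut-open disc. There are $1+3+6+5=15$ systems, with 22 curves in all. We show that, colored $v$, they are a basis of $\Lambda^+$, and hence of $\mathcal S_3$.

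First color them $z$. Put $\delta=\lambda_0$, and let $w$ be the value of $\omega$ at $z=\delta$. By Lemma 2, $w\sim h$, and $\omega$ vanishes at $z=\lambda_1=\lambda_2$. So an $\omega$-colored circle around no strands acts as $w$, and around one strand as $0$. Around two strands it acts as $w\delta^{-1}$ times the cup-cap diagram, because a meridian acts by $\lambda_2$ on the complementary idempotent.

By (3), the Gram matrix is therefore block diagonal, with one block for each choice of arcs. The blocks are $w^3\delta^{-n}G_n$, where the entry of $G_n$ for two matchings is $\delta$ raised to the number of loops they form. For $n=0,1,2,3$, these Temperley–Lieb Gram matrices have the unit determinants
$$1,\qquad\Delta_1,\qquad\Delta_1^2\Delta_2,\qquad\Delta_1^4\Delta_2^4\Delta_3.$$
So the Gram determinant is $\sim h^{45}$.

The family is closed under deleting curves. Recoloring by $v$ is thus a triangular change of determinant $h^{-22}$, and the new Gram determinant is $\sim h$. The ring $\mathcal O^+$ is principal for $p=5$, so $\Lambda^+$ is free. If $m$ is the determinant of our 15 vectors in a basis of $\Lambda^+$, then $m\bar m$ divides the prime $h$ of $\mathcal O^+$. Hence $m$ is a unit. ∎
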